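\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{enumitem}
\usepackage{microtype}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\SP}{\#\mathrm{P}}
\newcommand{\CSP}{\#\mathrm{CSP}}
\newcommand{\Cov}{\#\mathrm{Cover}}
\newcommand{\SCov}{\#\mathrm{Cover}_{\mathrm s}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Tail}{\mathrm{Tail}}
\newcommand{\Head}{\mathrm{Head}}
\newcommand{\Next}{\mathrm{Next}}
\newcommand{\Semi}{\mathrm{Semi}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\sV}{\mathsf V}
\newcommand{\sW}{\mathsf W}
\newcommand{\sX}{\mathsf X}
\newcommand{\sC}{\mathsf C}
\newcommand{\sI}{\mathsf I}
\newcommand{\sE}{\mathsf E}

\newtheorem{theorem}{Theorem}[section]
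\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Counting covering maps onto a fixed graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A covering map is a graph homomorphism that is bijective around every vertex. Edge colourings of regular graphs and their labellings as Schreier graphs are special cases. In this paper we determine, for every connected graph $H$, the complexity of counting the covering maps from an input graph onto $H$. Colours, directions, multiple edges, loops and semi-edges are all allowed. We prove that the problem is either solvable in polynomial time or $\SP$-complete, according to a decidable criterion. We also give the full classification for simple input graphs. In particular, counting is $\SP$-complete for every uncoloured regular $H$ of degree at least three. The main tool is a finite graph with a distinguished vertex at which the covering condition follows from the covering conditions at all other vertices. With its help we show that counting covers is equivalent to a counting constraint satisfaction problem.
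\end{abstract}

\maketitle

\section{Introduction}

Many counting problems in combinatorics ask for the number of maps of some kind from a given graph $G$ to a fixed graph $H$, and one would like to know for which targets this number can be computed efficiently. For homomorphisms the answer was found by Dyer and Greenhill \cite{DG}: the problem is always either in $\FP$ or $\SP$-complete. Bulatov \cite{Bul} extended this dichotomy to all counting constraint satisfaction problems, and Dyer and Richerby \cite{DR} showed that the criterion is decidable. There are similar classifications for surjective homomorphisms and compactions \cite{FGZ}. Locally injective homomorphisms have been treated in the parameterised setting, where the target is part of the input \cite{Roth}.

Covering maps, or locally bijective homomorphisms, are the maps that preserve the local structure of a graph exactly. They come from topology, and they govern computation in anonymous networks \cite{Ang}. In 1991 Abello, Fellows and Stillwell \cite{AFS} asked for a classification of the graphs $H$ by the difficulty of deciding whether a given graph covers $H$. Their question has a large literature, including \cite{KPT,KPTc,FK,BFJKS}, and a dichotomy for the decision problem is the subject of the recent preprint \cite{Dich}.

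In this paper we solve the counting version of the classification problem. To our knowledge it was open even for regular targets. The closest earlier results concern the graph with one vertex and $k$ semi-edges, whose covering maps are the proper $k$-edge-colourings of $k$-regular graphs. Cai, Guo and Williams \cite{CGW} settled a long-standing question by proving that counting these is $\SP$-hard for $k\geq3$, and Cai and Govorov \cite{CG} extended this to simple graphs for all such $k$. The counting classification cannot be read off from the decision problem. For instance, if $H$ consists of two vertices joined by $k$ edges, then every $k$-regular bipartite graph covers $H$ by K\H onig's theorem, but we shall see that the number of covering maps is hard to compute for $k\geq3$.

We work with the general notion of graph that is customary in this subject.

\begin{definition}[Graphs and coverings]
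A \emph{graph} $G$ consists of finite sets $V(G)$ of vertices and $D(G)$ of darts, a tail map $o\colon D(G)\to V(G)$, and an involution $d\mapsto\bar d$ of $D(G)$. Vertices and darts may be coloured. The \emph{star} of a vertex $v$ is $o^{-1}(v)$. A \emph{morphism} sends vertices to vertices and darts to darts, preserves colours, and commutes with the tail map and the involution. It is an \emph{immersion} if it is injective on every star, and a \emph{covering} if it maps the star of every vertex bijectively onto the star of its image.
\end{definition}

Let $\cov(G,H)$ be the number of coverings $G\to H$. We write $\Cov(H)$ for the problem of computing this number from $G$, and $\SCov(H)$ for its restriction to simple graphs $G$. In brief, our result is the following; the precise criterion is given in Theorem~\ref{thm:main}.

\begin{theorem*}
For every connected graph $H$, each of $\Cov(H)$ and $\SCov(H)$ is either in $\FP$ or $\SP$-complete, according to a criterion that is decidable from $H$. The two criteria agree if $H$ has no semi-edges.
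\end{theorem*}

A covering is easily described as a solution of a system of constraints. The obstacle to using the general theory is that the resulting systems are very special. Every vertex has a prescribed number of neighbours of each kind, so a variable cannot be reused and a constraint cannot be left out. For exact counting, any gadget that removes these restrictions must also have a controlled number of internal solutions.

We obtain such gadgets from Theorem~\ref{thm:rigid}, which we call the rigid vertex theorem. It gives a symmetric cover of $H$ with a vertex that can be mapped in every locally correct way, and in no incorrect way, even if the covering condition is imposed only at the other vertices. The idea of cutting a vertex out of a graph that covers $H$ in many ways is due to Kratochv\'il, Proskurowski and Telle \cite{KPT}, who used it for regular targets. To handle arbitrary targets we construct a supply of linear conservation laws satisfied by all coverings. Most of them come from the commutator of two averaging operators.

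Section~\ref{sec:types} introduces types and kernels and states the classification. The rigid vertex theorem is proved in Section~\ref{sec:rigid}, and the classification is deduced from it in Section~\ref{sec:dichotomy}.

\section{Types, kernels and constraint satisfaction}\label{sec:types}

Throughout, $H$ is a fixed connected graph, and reductions are polynomial-time Turing reductions. The \emph{head} of a dart is $t(d)=o(\bar d)$. An \emph{edge} is a set $\{d,\bar d\}$. It is a \emph{semi-edge} if $d=\bar d$, and a \emph{loop} if $d\neq\bar d$ and $o(d)=t(d)$. A graph is \emph{simple} if it has no semi-edges, loops or parallel edges. A directed edge is encoded by giving its two darts different colours.

\begin{definition}[Types]
A \emph{scheme} is a connected graph $T$ with a positive integer $m(c)$, the \emph{multiplicity}, attached to each dart $c$. The \emph{degree} of $i\in V(T)$ is $\sum_{o(c)=i}m(c)$. A \emph{$T$-graph} is a graph with a morphism to $T$, whose values are called \emph{types}, such that every star contains at most $m(c)$ darts of type $c$. It is \emph{full} if every vertex of type $o(c)$ has exactly $m(c)$ darts of type $c$, for every $c$. Morphisms of $T$-graphs are required to preserve types.
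\end{definition}

Give two vertices, or two darts, of $H$ the same type if the coloured universal covers pointed at them are isomorphic. This makes $H$ a full $T$-graph for a scheme $T$, and it is the usual degree partition of $H$; see \cite{KPTc,BFJKS}. Colour refinement finds in polynomial time the corresponding full $T$-graph structure on an input $G$, or shows that $\cov(G,H)=0$. In a full $T$-graph the type of a vertex or dart determines its pointed universal cover, so every covering onto $H$ preserves types. Thus we may regard $\Cov(H)$ as a problem about full $T$-graphs.

Next we remove vertices of small degree, following the degree adjusting reduction of \cite{KPTc,BFJKS}. As long as there is a type of degree at least three and a type of degree one, delete all vertices of the latter type together with their edges. If the process ends with all degrees at most two, we say that $H$ has \emph{empty kernel}. Otherwise, keep only the vertices of degree at least three and the darts in their stars. Each such dart starts a \emph{thread}, a non-backtracking walk through vertices of degree two that stops at the next retained vertex. Its new reverse is the reverse of the last dart of the thread. The result is the \emph{kernel} $H^\circ$. The type of a dart determines all types along its thread, so $H^\circ$ is a full $T^\circ$-graph for a scheme $T^\circ$ with all degrees at least three. The same operations turn any full $T$-graph $G$ into a full $T^\circ$-graph $G^\circ$.

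\begin{lemma}[Passing to the kernel]\label{lem:kernel}
If $H$ has empty kernel, then $\Cov(H)\in\FP$. Otherwise the following hold.
\begin{enumerate}[label=(\alph*)]
\item For a full $T$-graph $G$ we have $\cov(G,H)=N\cov(G^\circ,H^\circ)$, where $N>0$ is computable in polynomial time. If $G$ has no semi-edges, then neither has $G^\circ$.
\item Given a full $T^\circ$-graph $G'$, one can in polynomial time either conclude that $\cov(G',H^\circ)=0$, or construct $G$ with $G^\circ=G'$. If $G'$ is simple, then so is $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a deletion step removes $b$ leaves from each vertex of type $j$. Every covering of the remaining graphs extends in $b!$ ways at each such vertex, independently. If all remaining degrees are at most two, a covering is determined on each non-trivial component by the image of one dart, which gives the first assertion. In the other case, a type-preserving covering of the kernels extends uniquely along the threads. A thread can equal its own reverse only if it contains a semi-edge. This proves (a).

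For (b), replace each edge of $G'$ that is not a semi-edge by a path with the appropriate sequence of types. If $G'$ has a semi-edge of a type of which $H^\circ$ has no semi-edge, there are no coverings. Otherwise replace each semi-edge by a copy of the thread of a semi-edge of $H^\circ$ of the same type. Finally, restore the deleted leaves in reverse order.
\end{proof}

Let $\Gamma$ be a finite set of relations on a finite domain. An instance of $\CSP(\Gamma)$ is a conjunction of relations from $\Gamma$ applied to variables, and the task is to count its solutions. A relation is \emph{pp-definable} if it is defined from $\Gamma$ and equality using conjunctions and existential quantifiers. A relation $R$ is \emph{rectangular} if, for every division of its coordinates into two groups,
\[
 (x,y),\ (x',y),\ (x',y')\in R\quad\Longrightarrow\quad (x,y')\in R.
\]
The set $\Gamma$ is \emph{strongly balanced} if, for every pp-definable $R$ and every division of its coordinates into three non-empty groups, the matrix $M(x,y)=|\{z\mid (x,y,z)\in R\}|$ is block diagonal with blocks of rank one, after deleting zero rows and columns and permuting the rest. The following is the only substantial external result that we need.

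\begin{theorem}[Counting CSP dichotomy \cite{Bul,DR,BD}]\label{thm:CSP}
If $\Gamma$ is strongly balanced, then $\CSP(\Gamma)\in\FP$. Otherwise $\CSP(\Gamma)$ is $\SP$-complete. Strong balance is decidable. If some pp-definable relation is not rectangular, then $\CSP(\Gamma)$ is $\SP$-complete.
\end{theorem}

Assume that the kernel is non-empty. Write $V_i$ for the set of its vertices of type $i$, and $D_c$ for the set of its darts of type $c$. If all multiplicities of the kernel are at most two, define the following relations on $V(H^\circ)\sqcup D(H^\circ)$:
\begin{align*}
 \Tail_c&=\{(e,o(e))\mid e\in D_c\},\qquad
 \Head_c=\{(e,t(e))\mid e\in D_c\},\\
 \Next_c&=\{(e,f)\in D_c\times D_{\bar c}\mid o(f)=t(e),\ f\neq\bar e\},\\
 \Semi_c&=\{o(e)\mid e\in D_c,\ e=\bar e\}.
\end{align*}
Let $\Gamma(H)$ consist of those that are non-empty, and let $\Gamma_{\mathrm s}(H)$ be obtained by omitting the relations $\Semi_c$. The relation $\Next_c$ is non-empty exactly when $m(\bar c)=2$, and it is then the graph of a bijection $D_c\to D_{\bar c}$.

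\begin{theorem}[Dichotomy theorem]\label{thm:main}
Let $H$ be a connected graph.
\begin{enumerate}[label=(\alph*)]
\item If $H$ has empty kernel, then $\Cov(H)$ and $\SCov(H)$ are in $\FP$.
\item If some multiplicity of the kernel is at least three, then both problems are $\SP$-complete.
\item In the remaining case, $\Cov(H)$ is equivalent to $\CSP(\Gamma(H))$, and $\SCov(H)$ is equivalent to $\CSP(\Gamma_{\mathrm s}(H))$. Hence each problem is in $\FP$ if its set of relations is strongly balanced, and is $\SP$-complete otherwise.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $k\geq3$. Then $\SCov(H)$ is $\SP$-complete for every connected uncoloured $k$-regular graph $H$. In particular, counting proper $k$-edge-colourings of simple $k$-regular bipartite graphs is $\SP$-complete.
\end{corollary}

\begin{proof}
Such a graph is its own kernel and has a single dart type, of multiplicity $k$. For the last statement let $H$ consist of $k$ parallel edges. A connected $k$-regular graph has no coverings onto $H$ unless it is bipartite, and then it has two for each proper $k$-edge-colouring.
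\end{proof}

Both outcomes occur in case (c), and with semi-edges they can occur for the same target.

\begin{example}
Take three colour classes $Y=\F_2^2$, $X_1=\F_2$ and $X_2=\F_2$, and join $y\in Y$ to $y_1\in X_1$ and to $y_2\in X_2$. Put two semi-edges at each non-zero vertex of $Y$, and a loop at each of the other five vertices. The resulting graph $H$ is its own kernel and has multiplicities at most two.

In a simple full input the edges inside the colour classes form disjoint cycles. The vertex map of a covering must be constant on each cycle and zero on each odd $Y$-cycle. Also, the two $Y$-neighbours of an $X_r$-vertex must agree with it in coordinate $r$ and differ in the other coordinate. These are linear equations over $\F_2$, and each solution extends to the darts in two ways per cycle. Thus $\SCov(H)\in\FP$. On the other hand, having a common neighbour with a semi-edge is a pp-definable relation between $X_1$ and $X_2$. It equals $\F_2^2\setminus\{0\}$, which is not rectangular, so $\Cov(H)$ is $\SP$-complete.
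\end{example}

From now on we write $H$ and $T$ for the kernel and its scheme. Thus every type has degree at least three. Put $n_i=|V_i|$, so that
\begin{equation}\label{eq:balance}
 n_{o(c)}m(c)=|D_c|=|D_{\bar c}|=n_{t(c)}m(\bar c).
\end{equation}
For each vertex type $i$ fix a \emph{model star} $S_i$, a set containing $m(c)$ darts of type $c$ for every $c$ with $o(c)=i$. A type-preserving map from a full star to $D(H)$ is \emph{proper} if it is a bijection onto a star of $H$. A \emph{pointed graph} $(A,x)$ of type $i$ is a full $T$-graph $A$ with a vertex $x$ whose star is identified with $S_i$. A covering of pointed graphs must respect this identification.

We close the section with three classical constructions. They are versions of results of Hall \cite{Hall}, Leighton \cite{Lei}, and Bass and Kulkarni \cite{BK}. The proof of (b) follows the weighting argument of Woodhouse \cite{Woo}.

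\begin{lemma}[Finite covers]\label{lem:covers}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Every $T$-graph is a subgraph of a full $T$-graph.
\item Finitely many pointed graphs of type $i$ have a common pointed cover.
\item Every pointed graph has a pointed cover that is simple and bipartite, and whose automorphism group, as a $T$-graph, is transitive on the darts of each type.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Add isolated vertices until there are $Nn_j$ vertices of each type $j$, for some $N$. By \eqref{eq:balance}, equally many darts of types $c$ and $\bar c$ are missing. Add them and pair them up. If $c=\bar c$, make them semi-edges.

(b) It suffices to treat two graphs $A_1,A_2$. Consider all triples $(v_1,v_2,\sigma)$, where $v_s\in V(A_s)$ have the same type $j$ and $\sigma$ is one of the $f_j=\prod_{o(c)=j}m(c)!$ type-preserving bijections between their stars. For a sufficiently divisible $N$, take $N/(n_jf_j)$ copies of each triple as vertices. Give each copy one dart labelled $(d,\sigma d)$ for every $d$ in the star of $v_1$. A pair $(d_1,d_2)$ of darts of type $c$ then occurs as a label $N/|D_c|$ times, and so does $(\bar d_1,\bar d_2)$. Pair up the darts with these two labels, using semi-edges when the labels coincide. Both projections are coverings, and one of the triples gives the required distinguished vertex.

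(c) Form a full $T$-graph with vertex sets $\Z/n_j$ and dart sets $\Z/|D_c|$, in which the tail map is reduction modulo $n_{o(c)}$ and reversal preserves residues. Translations act transitively on the darts of each type. Let $Z$ be a component. Its automorphism group $\Lambda$ is then transitive on its darts of each type.

By (b) we may assume that the given graph $A_1$ covers $Z$. Take the direct sum of one copy of $\Z/2$ for each semi-edge of $A_1$ and one copy of $\Z/4$ for each other edge. Let $\alpha(d)=-\alpha(\bar d)$ generate the summand of the edge of $d$. The cover with vertices $(v,s)$, darts $(d,s)$ and reversal $(d,s)\mapsto(\bar d,s+\alpha(d))$ is simple and bipartite. So we may assume that $A_1$ has these two properties, which pass to all its covers.

Let $p\colon A_1\to Z$ be the covering and $k$ the common size of its fibres. The vertices and darts of $A$ are the pairs $(z,\beta)$, where $z$ is a vertex or dart of $Z$ and $\beta=(\beta_g)_{g\in\Lambda}$ is a family of bijections $\beta_g\colon\{1,\dots,k\}\to p^{-1}(gz)$. Tails and reverses are taken coordinatewise. The map $(z,\beta)\mapsto\beta_{\mathrm{id}}(1)$ is a surjective covering $A\to A_1$. The group $\mathrm{Sym}(k)^\Lambda$ acts on $A$ transitively on the fibre over each $z$, and each $\gamma\in\Lambda$ lifts to the automorphism $(z,\beta)\mapsto(\gamma z,(\beta_{g\gamma})_g)$. This gives the required transitivity.
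\end{proof}

\section{The rigid vertex theorem}\label{sec:rigid}

In this section we assume that some multiplicity is at least two, and we prove the following.

\begin{theorem}[Rigid vertex theorem]\label{thm:rigid}
For every vertex type $i$ there is a simple bipartite pointed graph $(A,x)$ of type $i$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Every proper map $S_i\to D(H)$ extends to a covering $A\to H$.
\item Let $\varphi\colon D(A)\to D(H)$ preserve types and commute with reversal. If $\varphi$ is proper on the star of every vertex other than $x$, then it is proper on the star of $x$.
\item For $d\in S_i$ of type $c$ and $e\in D_c$, the number of coverings $A\to H$ that send $d$ to $e$ is $\rho_c=\cov(A,H)/|D_c|$.
\end{enumerate}
\end{theorem}

The work lies in (b). We first introduce currents, which give linear identities between the images of the darts at $x$. We then build currents that compare darts of the same type, and use them to build currents that compare darts of different types. A common cover carries all these currents at once.

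\subsection{Currents}

\begin{definition}[Currents and patterns]
A \emph{current} on a $T$-graph assigns to each dart $d$ of type $c$ a function $J_d\colon D_c\to\R$, so that $J_{\bar d}(\bar e)=-J_d(e)$. It is \emph{conserved} at a vertex $v$ if
\[
 \sum_{o(d)=v}J_d(\sigma d)=0
\]
for every type-preserving injection $\sigma$ of the star of $v$ into a star of $H$. A \emph{pattern} of type $i$ is a family of such functions indexed by $S_i$. It is \emph{realisable} if it is the restriction to $S_i$ of an everywhere conserved current on a pointed graph.
\end{definition}

Conserved currents pull back along coverings. By Lemma~\ref{lem:covers}(b), the realisable patterns therefore form a vector space. This space is invariant under type-preserving permutations of $S_i$. Conserved currents also extend by zero to larger graphs. By Lemma~\ref{lem:covers}(a), it is enough to realise a pattern on a $T$-graph that is not full, with the convention that missing darts carry the zero function.

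For $f\colon V_i\to\R$ write $\hat f=f\circ o$, regarded as a function on any $D_c$ with $o(c)=i$. Our aim is the next lemma.

\begin{lemma}\label{lem:patterns}
For every vertex type $i$ the following patterns, extended by zero, are realisable.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item The function $\hat f$ on one dart and $-\hat f$ on another, where $f\colon V_i\to\R$ and the two darts are arbitrary.
\item The same function $g$ on all darts of one type $c$, where $g\colon D_c\to\R$ has sum zero over the darts of type $c$ at each vertex of $V_i$.
\end{enumerate}
\end{lemma}

We identify a partition of a finite set $\Omega$ with the orthogonal projection $P$ of $\R^\Omega$ that averages over its blocks. A finite non-empty family $(u_s)$ in $\R^\Omega$ is \emph{$P$-balanced} if all differences $u_s-u_{s'}$ lie in $\im P$ and $\sum_su_s\in\ker P$. Equivalently,
\begin{equation}\label{eq:balanced}
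 u_s=g+f_s,\qquad g\in\ker P,\quad f_s\in\im P,\quad \sum_sf_s=0.
\end{equation}
So the balanced families of a given size are spanned by the families $(g,\dots,g)$ with $g\in\ker P$ and the permutations of $(f,-f,0,\dots,0)$ with $f\in\im P$. It also follows from \eqref{eq:balanced} that
\begin{equation}\label{eq:conserved}
 \sum_su_s(\sigma s)=0\quad\text{whenever $\sigma$ is a bijection onto a block of $P$.}
\end{equation}

The following piece of linear algebra produces families that are balanced for two partitions simultaneously.

\begin{lemma}[Two partitions]\label{lem:two}
Let $P,P'$ be partitions of $\Omega$, and let $K=PP'-P'P$.
\begin{enumerate}[label=(\alph*)]
\item The family $(K1_\omega)_{\omega\in\beta}$ is $P$-balanced if $\beta$ is a block of $P$, and $P'$-balanced if $\beta$ is a block of $P'$.
\item The space $\ker P$ is spanned by $K(\im P)$ and common eigenvectors of $P$ and $P'$ in $\ker P$. The space $\im P$ is spanned by $K(\ker P)$ and common eigenvectors in $\im P$.
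\item Let $f$ be a common eigenvector and let $p,q\geq2$. There is an array of functions with $P$-balanced rows of length $p$ and $P'$-balanced columns of length $q$, whose first row is $(f,\dots,f)$ if $Pf=0$, and $(f,-f,0,\dots,0)$ if $Pf=f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Direct multiplication gives $KP=(1-P)K$ and $KP'=(1-P')K$. Thus $K$ maps $\im P$ into $\ker P$ and $\ker P$ into $\im P$, and similarly for $P'$. Applying this to $1_\omega-1_{\omega'}$ and $1_\beta$ proves (a).

The same identities show that $\ker K$ is invariant under $P$ and $P'$. They commute on it, so it has a basis of common eigenvectors. Since $K$ is skew-symmetric, every vector can be written as $v=Ku+z$ with $z\in\ker K$. Then $(1-P)v=KPu+(1-P)z$ and $Pv=K(1-P)u+Pz$, which proves (b).

For (c), let $\gamma\in\R^p$ be $(1,\dots,1)$ if $Pf=0$, and $(1,-1,0,\dots,0)$ if $Pf=f$. Define $\gamma'\in\R^q$ from $P'$ in the same way. The array with entries $\gamma'_r\gamma_sf$ has the required properties.
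\end{proof}

\subsection{Darts of the same type}

Fix a dart type $c$ with $o(c)=i$ and $t(c)=j$. Let $P_c$ and $P'_c$ be the partitions of $D_c$ by tails and by heads. We call $c$ \emph{good} if every $P_c$-balanced family on the darts of type $c$ in $S_i$, extended by zero, is realisable. This means precisely that (P2) holds for $c$ and that (P1) holds for any two darts of type $c$. If $m(c)=1$, the only balanced family is zero, so $c$ is good.

A \emph{$c$-graph} is a bipartite $T$-graph in which the star of each left vertex consists of $m(c)$ darts of type $c$, and the star of each right vertex consists of $m(\bar c)$ darts of type $\bar c$. We use two examples. One is the complete bipartite graph with $m(\bar c)$ left and $m(c)$ right vertices. The other is the graph $B_c$ with left side $V_i$, right side a disjoint copy of $V_j$, and an edge from $o(e)$ to $t(e)$ for each $e\in D_c$.

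\begin{lemma}\label{lem:both}
If $m(c)\geq2$ and $m(\bar c)\geq2$, then $c$ is good.
\end{lemma}

\begin{proof}
Assign functions to the left-to-right darts of a $c$-graph. By \eqref{eq:conserved}, the resulting current is conserved if the darts leaving each left vertex carry a $P_c$-balanced family and the darts entering each right vertex carry a $P'_c$-balanced family.

Apply Lemma~\ref{lem:two} to $P_c$ and $P'_c$. By part (a), $J_e=K1_e$ is a conserved current on $B_c$. Hence $(K1_e)_{e\in\beta}$ is realisable for each block $\beta$ of $P_c$. Summing its cyclic shifts gives $(K1_\beta,\dots,K1_\beta)$. Subtracting from it a copy with two entries exchanged gives $(f,-f,0,\dots,0)$ with $f=K(1_e-1_{e'})$. By linearity, we can realise $(g,\dots,g)$ for all $g\in K(\im P_c)$, and $(f,-f,0,\dots,0)$ for all $f\in K(\ker P_c)$. The arrays in part (c) are conserved currents on the complete bipartite $c$-graph, and they realise the corresponding families for common eigenvectors. Part (b) finishes the proof.
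\end{proof}

\begin{lemma}[Turning back]\label{lem:turn}
Suppose that $m(\bar c)=1$ and that \textup{(P1)} holds for the type $j=t(c)$. For every $g\colon D_c\to\R$ there is a $T$-graph with a current that is conserved outside two vertices $x_1,x_2$, each having a single dart of type $c$, and such that these darts carry $g$ and $-g$. Moreover, $c$ is good.
\end{lemma}

\begin{proof}
The head map $D_c\to V_j$ is a bijection, so $g=f\circ t$ for some $f\colon V_j\to\R$. Since $j$ has degree at least three, $S_j$ contains two darts $d_1,d_2$ whose types are not $\bar c$. Realise the pattern with $\hat f$ on $d_1$ and $-\hat f$ on $d_2$, and split the distinguished vertex into vertices of degree one. The current remains conserved outside the new tails $y_1,y_2$ of $d_1,d_2$. Add darts of type $c$ from new vertices $x_1,x_2$ to $y_1,y_2$, carrying $g$ and $-g$. Their reverses carry $-\hat f$ and $\hat f$, so the current is now conserved at $y_1$ and $y_2$.

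Given a $P_c$-balanced family $(g_d)$, take such a graph for each $g_d$. Identify all the vertices $x_1$, and likewise all the vertices $x_2$. The current is conserved at both identified vertices by \eqref{eq:conserved}.
\end{proof}

\subsection{Darts of different types}

Let $v$ be a vertex of type $i$ all of whose darts have type $c$. A current \emph{emits} $u\colon V_i\to\R$ at $v$ if its values at $v$, padded with zeros to length $m(c)$, differ from $(\hat u,0,\dots,0)$ by a $P_c$-balanced family. By \eqref{eq:conserved}, the darts at $v$ then contribute $u(h)$ to the conservation sum whenever they are injected into the star of $h$.

A family $(u_1,\dots,u_k)$ of functions on $V_i$ is \emph{$c$-deliverable} if there is a $T$-graph with $k$ distinct vertices of this kind, called \emph{terminals}, and a current that emits $u_s$ at the $s$-th terminal and is conserved at all other vertices. A partition $P$ of $V_i$ is \emph{adapted} to $c$ if every $P$-balanced family of size $k$ is $c$-deliverable, both when $k$ is the size of a block of $P$ and for at least one $k\geq2$.

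\begin{lemma}\label{lem:adapted}
Suppose that \textup{(P1)} holds for all types $j$ with $n_j>n_i$. Then every dart type $c$ with $o(c)=i$ has an adapted partition.
\end{lemma}

\begin{proof}
\emph{Case 1: $m(\bar c)\geq2$.} Let $P$ be the partition of $V_i$ given by the components of $B_c$. Let $B$ be any connected $c$-graph, and let $u_s=g+f_s$ be a $P$-balanced family indexed by its left vertices, written as in \eqref{eq:balanced}. We use the fact that on a connected graph every function with total sum zero is the divergence of a real flow.

Since $g$ sums to zero on every component of $B_c$, there is $\theta\colon D_c\to\R$ whose sum over the darts with tail $h$ is $g(h)$, and whose sum over the darts with any given head is zero. For each block $\beta$ of $P$, the values $f_s(\beta)$ sum to zero over $s$. So there is a function $\gamma_\beta$ on the left-to-right darts of $B$ with sum $f_s(\beta)$ at the left vertex $s$ and sum zero at each right vertex. Put
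\[
 J_d(e)=\theta(e)+\gamma_{\beta(e)}(d),
\]
where $\beta(e)$ is the block containing $o(e)$. Darts with a common head have the same block, so $J$ is conserved at the right vertices. At the left vertex $s$ the differences of the $J_d$ depend only on tails, and $P_c\sum_dJ_d=\hat g+\hat f_s$. Thus $J$ emits $u_s$. Taking for $B$ the components of $B_c$ and the complete bipartite $c$-graph shows that $P$ is adapted.

\emph{Case 2: $m(\bar c)=1$ and $m(c)\geq2$.} By \eqref{eq:balance} we have $n_{t(c)}>n_i$, so Lemma~\ref{lem:turn} applies. Let $P$ be the partition into singletons. A balanced family of size one is zero and is delivered by an isolated vertex. A balanced family of size two has the form $(u,-u)$ and is delivered by Lemma~\ref{lem:turn} with $g=\hat u$.

\emph{Case 3: $m(c)=m(\bar c)=1$.} Call such a type \emph{thin}. Its darts give a bijection between $V_i$ and $V_{t(c)}$, by which we identify the two sets. Call $c'$ a \emph{successor} of $c$ if $o(c')=t(c)$ and $c'\neq\bar c$. A $c'$-deliverable family $(u_s)$ is then $c$-deliverable: add a dart of type $c$, carrying $\hat u_s$, from a new terminal to the $s$-th old terminal. So a partition adapted to $c'$ is adapted to $c$. Thin types do not change the value of $n_i$. By the first two cases, it therefore suffices to reach a type that is not thin from $c$ by passing repeatedly to successors.

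Suppose that the set $R$ of types reachable from $c$, including $c$, contains only thin types. For a vertex type $j$, let $r_j$ and $r'_j$ count the members of $R$ with head $j$ and with tail $j$. If $r_j\geq1$, then all dart types at $j$ are thin, so their number is the degree $k_j\geq3$ of $j$. Moreover $r'_j\geq k_j-1$ if $r_j=1$, and $r'_j=k_j$ if $r_j\geq2$. Hence $r'_j\geq r_j$ for all $j$, with equality only if both numbers are $0$ or both are $k_j$. Both sequences sum to $|R|$, so equality holds everywhere. Since $T$ is connected, $R$ contains every dart type. This contradicts the assumption that some multiplicity is at least two.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:patterns}]
We use downward induction on $n_i$. Every type $c$ with tail $i$ is good. This is trivial if $m(c)=1$. Otherwise it follows from Lemma~\ref{lem:both} or, when $m(\bar c)=1$ and hence $n_{t(c)}>n_i$, from Lemma~\ref{lem:turn}.

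It remains to prove (P1) for darts $d,d'$ of different types $c,c'$. Let $U$ be the space of all $u\colon V_i\to\R$ for which the pattern with $\hat u$ on $d$ and $-\hat u$ on $d'$ is realisable. Consider a family $(u_\omega)$ whose index set has two partitions. Suppose that its restriction to each block of the first is $c$-deliverable, and that its restriction to each block of the second is $c'$-deliverable. Take disjoint graphs delivering all these restrictions, and negate the currents on those of the second kind. For each $\omega$, identify the two terminals indexed by $\omega$. Since $c\neq c'$, the result is a $T$-graph, and the current on it is conserved everywhere. Its pattern at $\omega$ differs from the pattern with $\hat u_\omega$ on $d$ and $-\hat u_\omega$ on $d'$ by a $P_c$-balanced and a $P_{c'}$-balanced family. As $c$ and $c'$ are good, $u_\omega\in U$.

By Lemma~\ref{lem:adapted} there are partitions $P,P'$ of $V_i$ adapted to $c,c'$. We apply Lemma~\ref{lem:two} to them. By part (a), the preceding paragraph applies to $(K1_\omega)_{\omega\in V_i}$, so $\im K\subseteq U$. It also applies to the arrays in part (c), partitioned into rows and columns of suitable lengths, so $U$ contains every common eigenvector. By part (b), $U=\R^{V_i}$.
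\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Choose a basis of the space spanned by the patterns (P1) and (P2), and a pointed graph realising each basis element. Every proper map $S_i\to D(H)$ also makes $H$ a pointed graph. By Lemma~\ref{lem:covers}(b,c), all these pointed graphs have a common pointed cover $(A,x)$ that is simple, bipartite, and transitive on the darts of each type. Then (a) holds. Moreover, every pattern (P1) or (P2) is the restriction to $S_i$ of a conserved current on $A$.

Let $\varphi$ be as in (b), and let $J$ be a conserved current on $A$. The sum of $J_d(\varphi d)$ over all darts of $A$ is zero, because the terms of $d$ and $\bar d$ cancel. The star of each vertex other than $x$ contributes zero. Therefore
\[
 \sum_{d\in S_i}J_d(\varphi d)=0.
\]
The patterns (P1) now show that all darts $\varphi d$ with $d\in S_i$ have the same tail $h$. Let $e,e'$ be darts of the same type at $h$. The pattern (P2) with $g=1_e-1_{e'}$ shows that they have equally many preimages in $S_i$. Hence $\varphi$ is proper at $x$.

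For (c), fix $e\in D_c$. By transitivity, the number of coverings sending $d$ to $e$ is the same for all $N$ darts $d$ of type $c$ in $A$. Since $H$ is connected, each covering sends exactly $N/|D_c|$ of these darts to $e$. Double counting gives the result.
\end{proof}

\section{Proof of the dichotomy theorem}\label{sec:dichotomy}

Until the last subsection we continue to assume that some multiplicity is at least two. We first use the rigid vertex theorem to copy the image of a vertex any number of times. We then treat large and small multiplicities separately.

\subsection{Networks}

We use the language of Holant problems, as in \cite{CGW}. A \emph{signature} has finitely many \emph{ports}, each with a dart type. It is a rational-valued function of the labels of its ports, a port of type $c$ being labelled by an element of $D_c$. A \emph{network} consists of copies of signatures in which some ports of opposite types are joined in pairs. Joined ports must have mutually reverse labels. A port of type $c=\bar c$ may instead be declared a semi-edge, and its label must then be a semi-edge.

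Summing the product of the signatures over the labels of all used ports gives a signature on the unused ports. If all ports are used, the network is \emph{closed}, and this sum is its \emph{value}. Let $\sV_i$ be the indicator function of the proper maps $S_i\to D(H)$. A closed network of the signatures $\sV_i$ is a full $T$-graph $G$, and its value is $\cov(G,H)$.

A signature is \emph{available} if it arises from the $\sV_i$ by finitely many of the following operations. Each operation uses a fixed finite set of signatures obtained earlier, and networks without semi-edges.
\begin{enumerate}[label=(\roman*)]
\item Take a non-zero rational multiple of the signature of a network.
\item Take a rational signature $F$ such that $\rho^{-k}F_k\to F$ exponentially fast.
\item Take a signature $F$ such that $\rho^{-k}F_k=F+t_kF'$, where $F'$ is fixed and the $t_k$ are distinct rationals computable in time polynomial in $k$.
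\end{enumerate}
Here $\rho$ is a positive rational, and $F_k$ is the signature of a network constructible in time polynomial in $k$. Operation (iii) is the interpolation method of Valiant \cite{Val}.

For each $i$ fix a graph $(A,x)$ as in Theorem~\ref{thm:rigid}, and remove $x$. What remains is a network with ports $\bar d$ for $d\in S_i$. Call its signature $\sW_i$. By part (b) of the theorem, its value when each $\bar d$ is labelled $\overline{\sigma'd}$ is the number of coverings $A\to H$ extending $\sigma'$. By part (a), this number is positive exactly when $\sigma'$ is proper.

A \emph{socket} of type $c$ is an ordered pair of ports of types $c$ and $\bar c$. It is in \emph{state} $(e,e')\in D_c^2$ if the ports are labelled $e$ and $\bar e'$. The state is \emph{diagonal} if $e=e'$. We connect sockets in three ways.
\begin{itemize}
\item To \emph{close} a socket is to join its two ports. This forces a diagonal state.
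\item To \emph{couple} two sockets of the same type is to join the first port of each to the second port of the other. Their states are then $(e,e')$ and $(e',e)$.
\item To \emph{link} two sockets of opposite types is to join their first ports and join their second ports. Their states are then $(e,e')$ and $(\bar e,\bar e')$.
\end{itemize}
A \emph{unit} of type $i$ is the disjoint union of $\sV_i$ and $\sW_i$, with one socket $(d,\bar d)$ for each $d\in S_i$. Its non-zero terms correspond to pairs $(\sigma,\sigma')$ of proper maps, with socket $d$ in state $(\sigma d,\sigma'd)$.

\begin{lemma}\label{lem:available}
The value of a closed network over a fixed finite set of available signatures can be computed in polynomial time with an oracle for $\Cov(H)$. If the network has no semi-edges, an oracle for $\SCov(H)$ suffices.
\end{lemma}

\begin{proof}
We eliminate the operations in reverse order. For (i), substitute the defining network. For (ii), the value of a network with $N$ signatures is an integer multiple of $Q^{-N}$, for a constant $Q$. Replacing each $F$ by $\rho^{-k}F_k$ changes the value by at most $C^N\eta^k$, for constants $C$ and $\eta<1$. So the value is recovered by rounding, with $k=O(N)$. For (iii), replacing each $F$ by $F+tF'$ gives a polynomial in $t$ of degree at most $N$. Its values at $t_1,\dots,t_{N+1}$ determine its value at zero.

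We are left with full $T$-graphs, and no semi-edges have been introduced. Now close all sockets of a unit except one, of type $c$. Two proper maps that agree on all darts but one are equal. So by Theorem~\ref{thm:rigid}(c) the resulting signature is $\rho_c$ on diagonal states and zero on the others. The underlying network is the simple graph $A$ with one edge cut. Inserting it into every edge of a graph without semi-edges makes that graph simple, and multiplies the value by a known positive number.
\end{proof}

\subsection{Copying a vertex}

Close all sockets of a unit except $d$ and $d'$, of types $c$ and $c'$, and call the resulting signature $\sX$. Write $(e,e')$ and $(f,f')$ for the states of its two sockets. Let $w(e,f)$ be the number of coverings $A\to H$ with $d\mapsto e$ and $d'\mapsto f$. It is positive exactly when $e$ and $f$ are distinct and have the same tail. The matrix $w$ has row sums $\rho_c$ and column sums $\rho_{c'}$.

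At least one socket is closed, so $\sigma$ and $\sigma'$ map onto the same star. Writing $[\,\cdot\,]$ for the indicator of a statement, we obtain
\begin{equation}\label{eq:X}
 \sX=\begin{cases}
 w(e',f')\,[e=e',\ f=f']&\text{if }c\neq c',\\
 w(e',f')\,[\{e,f\}=\{e',f'\}]&\text{if }c=c'.
 \end{cases}
\end{equation}

For dart types $c_1,\dots,c_k$ with tail $i$, let $\Eq(c_1,\dots,c_k)$ be the following signature with $k$ sockets. It is $1$ if all states are diagonal and all darts occurring in these states have the same tail, and it is $0$ otherwise.

\begin{lemma}\label{lem:equality}
For $k\geq1$, a known positive multiple of $\Eq(c_1,\dots,c_k)$ is the signature of a network of size $O(k)$, without semi-edges, over a fixed finite set of available signatures.
\end{lemma}

\begin{proof}
We first show that $\Eq(c,c)$ is available. Suppose that there is a type $c'\neq c$ with the same tail. Couple two copies of $\sX$ along their sockets of type $c'$. The result vanishes off the diagonal states, and on these it has matrix $ww^{\mathsf T}$. This matrix is symmetric, has constant row sums, and has one strictly positive block for each star. After normalisation its powers converge exponentially to the projection $P_c$. The powers are realised by coupling copies in a chain, so (ii) gives $\Eq(c,c)/m(c)$.

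If $c$ is the only type at its tail, then $m(c)\geq3$. We take $c'=c$ and couple copies of $\sX$ in a chain. By \eqref{eq:X}, one socket of $\sX$ is diagonal if and only if the other is. On diagonal states the matrix is $w$, and $w/\rho_c$ is doubly stochastic. Each of its blocks has size at least three and positive off-diagonal entries, so it is primitive. A non-diagonal state at one socket determines the state at the other, with weight a single entry of $w$. Every entry is smaller than $\rho_c$, since each row has at least two positive entries. So the normalised chains again converge exponentially to $\Eq(c,c)/m(c)$.

Now choose one, two or three sockets of a unit. Couple each to the appropriate $\Eq(c,c)$, and close all the other sockets. This forces $\sigma=\sigma'$. The result is the corresponding $\Eq$, multiplied by the number of coverings that send $x$ to a given vertex of $V_i$. By Theorem~\ref{thm:rigid}(c), this number does not depend on the vertex. Thus all signatures $\Eq$ with one or two sockets are available, and for each $i$ so is one with three sockets. Coupling two of them along sockets of type $c$ gives $m(c)$ times the signature $\Eq$ on the remaining sockets. A tree of such couplings proves the lemma.
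\end{proof}

Call a $T$-graph $L$ \emph{unsaturated} if every vertex has fewer darts than the degree of its type. Replace each vertex of $L$ by a unit and link sockets along the edges of $L$. For a semi-edge, declare both ports of its socket to be semi-edges. At each vertex keep one of the remaining sockets as a \emph{tap}, and close the others. For a type-preserving map $\lambda\colon V(L)\to V(H)$, let $F_L(\lambda)$ be the sum of the resulting signature over all choices in which the tap of each $v$ has a diagonal state with tail $\lambda(v)$. Then
\begin{equation}\label{eq:support}
 F_L(\lambda)>0\iff\lambda\text{ is the vertex map of an immersion }L\to H.
\end{equation}
Indeed, the maps $\sigma$ in a non-zero term form an immersion. Conversely, an immersion extends to a proper map $\sigma$ at each vertex, and we may take $\sigma'=\sigma$.

\begin{lemma}\label{lem:sum}
Suppose we are given unsaturated graphs $L_1,\dots,L_r$ and an equivalence relation on the disjoint union of their vertex sets. The sum
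\[
 \sum_\lambda\prod_{s=1}^rF_{L_s}\bigl(\lambda|_{V(L_s)}\bigr)
\]
over all type-preserving $\lambda$ that are constant on the classes can be computed in polynomial time with an oracle for $\Cov(H)$. If no $L_s$ has a semi-edge, an oracle for $\SCov(H)$ suffices.
\end{lemma}

\begin{proof}
The sum is zero if a class contains two different types. Otherwise, couple the taps in each class to a signature $\Eq$. The value of the resulting closed network is the required sum. Apply Lemmas~\ref{lem:equality} and~\ref{lem:available}.
\end{proof}

\subsection{Multiplicities at least three}

Fix a type $c$ with $m=m(c)\geq3$, and put $i=o(c)$. There are two cases, according to whether the darts of type $c$ at a vertex are always parallel.

\begin{lemma}\label{lem:rich}
If the darts of type $c$ at some $h\in V_i$ do not all have the same head, then $\SCov(H)$ is $\SP$-hard.
\end{lemma}

\begin{proof}
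Let $L$ consist of a centre of type $i$ and $m-1$ darts of type $c$ leading to distinct leaves. It is unsaturated. Let $R$ be the support of $F_L$. By \eqref{eq:support}, a tuple $(v,v_1,\dots,v_{m-1})$ with $v\in V_i$ lies in $R$ exactly when $v_1,\dots,v_{m-1}$ form a submultiset of the heads of the darts of type $c$ at $v$.

Take an instance of $\CSP(\{R\})$ with $r$ constraints, and represent each constraint by $k$ copies of $L$. Lemma~\ref{lem:sum} computes $\sum_zN_zz^k$, where $N_z$ counts the solutions for which the product of the $r$ values of $F_L$ is $z>0$. As $F_L$ is fixed, $z$ ranges over a known set of polynomial size. Varying $k\geq1$ and solving a Vandermonde system gives $\sum_zN_z$. So $\CSP(\{R\})$ reduces to $\SCov(H)$.

List the heads at $h$ as $a,b,b',v_4,\dots,v_m$ with $a\notin\{b,b'\}$, and write $\mathbf v=(v_4,\dots,v_m)$. Then $R$ contains
\[
 (h,a,b,\mathbf v),\qquad(h,b',b,\mathbf v),\qquad(h,b',a,\mathbf v),
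\]
but not $(h,a,a,\mathbf v)$. Separating the second coordinate from the others shows that $R$ is not rectangular. Theorem~\ref{thm:CSP} completes the proof.
\end{proof}

In the other case we interpolate an equality signature of arity four and reduce from vertex colouring, a strategy used for edge colourings in \cite{CGW}.

\begin{lemma}\label{lem:parallel}
If at every $h\in V_i$ all darts of type $c$ have the same head, then $\SCov(H)$ is $\SP$-hard.
\end{lemma}

\begin{proof}
Consider $\sX$ with both sockets of type $c$. Let $\pi$ be a permutation of the darts of type $c$ at $h$, and let $\varphi\colon A\to H$ be a covering. Whenever $\varphi$ sends a dart with tail in the bipartition class of $x$ to one of these darts $e$, change its image to $\pi e$, and change the image of its reverse accordingly. All the permuted darts have the same tail and the same head, so the result is again a covering. Hence $w(\pi e,\pi f)=w(e,f)$. Since the row sums of $w$ are constant, all its positive entries are equal.

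Define three signatures that vanish unless $e,e',f,f'$ have a common tail, and are otherwise given by
\[
 \sC=[e=e',\ f=f'],\qquad \sI=[e=f',\ e'=f],\qquad \sE=[e=e'=f=f'].
\]
After scaling, \eqref{eq:X} becomes $\sX=\sC+\sI-2\sE$. Regard coupling in a chain as multiplication. Then $\sI$ acts as the identity on these signatures, and
\[
 \sE^2=\sE,\qquad \sC\sE=\sE\sC=\sC,\qquad \sC^2=m\sC.
\]
It follows that
\[
 \sX^{2k+1}=\sI-2\sE+\frac{(m-1)^{2k+1}+1}{m}\,\sC.
\]
By (iii), $\sI-2\sE$ is available. Exchanging the second ports of the two sockets turns it into $\sC-2\sE$, and
\[
 4^{-k}(\sC-2\sE)^{2k}=\sE+\frac{((m-2)/2)^{2k}-1}{m}\,\sC.
\]
The coefficients of $\sC$ are zero if $m=4$, and distinct otherwise. In either case $\sE$ is available.

For $k\geq2$, a path of $k-1$ copies of $\sE$, joined along single ports, has $2k$ unused ports. They can be grouped into $k$ sockets, which are then forced into the same diagonal state. For $k=1$, close one socket of $\sE$. Let $G$ be a connected simple graph with at least one edge. Replace each vertex of degree $k$ by this network, and each edge by a copy of $\sX$ coupled to a socket at each end. The value is $n_i$ times the number of proper vertex colourings of $G$ with $m$ colours. Counting these is $\SP$-hard by Theorem~\ref{thm:CSP}, since inequality on $m\geq3$ points is not rectangular. Lemma~\ref{lem:available} completes the proof.
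\end{proof}

\subsection{Multiplicities at most two}

\begin{lemma}\label{lem:lower}
If all multiplicities are at most two, then $\CSP(\Gamma(H))$ reduces to $\Cov(H)$, and $\CSP(\Gamma_{\mathrm s}(H))$ reduces to $\SCov(H)$.
\end{lemma}

\begin{proof}
Take an instance. Unconstrained variables contribute a known factor. Every other variable is confined to one of the sets $V_i$ or $D_c$, and there are no solutions if two constraints disagree about this set. Each $\Next_c$ is a bijection. So we may repeatedly merge two successors, or two predecessors, of the same variable without changing the number of solutions. Afterwards the dart variables form disjoint directed paths and cycles under the constraints $\Next_c$.

Turn each of these into a $T$-graph $L$, a path or a cycle with one edge for each variable. Cycles of length one and two are allowed. The solutions of the constraints $\Next_c$ along $L$ are exactly the immersions $L\to H$. Represent each constraint $\Semi_c$ by a graph $L$ with one vertex and one semi-edge of type $c$. The constraints $\Tail_c$ and $\Head_c$ and the shared vertex variables generate an equivalence relation on the vertices of these graphs. Let $N_L(\lambda)$ be the number of immersions of $L$ whose vertex map is given by $\lambda$. The number of solutions is then
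\begin{equation}\label{eq:solutions}
 \sum_\lambda\ \prod_{\text{paths}}N_L(\lambda)\prod_{\text{cycles}}N_L(\lambda)\prod_{\text{semi-edges}}[N_L(\lambda)>0],
\end{equation}
where $\lambda$ is constant on the classes.

Each vertex of each $L$ has at most two darts, all of one type, so $L$ is unsaturated. An immersion of $L$ is determined by the image of one dart, and hence $N_L(\lambda)\leq2$. We now compute $F_L(\lambda)$. The maps $\sigma$ and $\sigma'$ in the units restrict to two immersions of $L$ with vertex map $\lambda$. At a vertex with one dart they must agree, because all other sockets of the unit are diagonal. At a vertex with two darts they are subject to no further condition. For a fixed admissible pair of immersions, summing over the other sockets of a vertex with darts of type $c$ gives $\rho_c$. This follows from Theorem~\ref{thm:rigid}(c), since the image of one dart of type $c$ determines that of the other. Thus, up to a known positive factor, $F_L=N_L^2$ if $L$ is a cycle, and $F_L=N_L$ otherwise.

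Apply Lemma~\ref{lem:sum} with one copy of each path, $k\geq1$ copies of each cycle, and $k'\geq1$ copies of each semi-edge, making corresponding vertices of the copies equivalent. We obtain
\[
 \sum_{a,b}M_{a,b}\,4^{ka}\,2^{k'b}.
\]
Here $M_{a,b}$ is the sum of $\prod_{\text{paths}}N_L(\lambda)$ over those $\lambda$ for which all $N_L(\lambda)$ are positive, and for which exactly $a$ cycles and $b$ semi-edges have $N_L(\lambda)=2$. Interpolation in $k$ and $k'$ gives all the $M_{a,b}$, and \eqref{eq:solutions} equals $\sum_{a,b}2^aM_{a,b}$. For instances over $\Gamma_{\mathrm s}(H)$ no semi-edges are used.
\end{proof}

\subsection{Completion of the proof}

We now drop the assumption that some multiplicity is at least two. One more reduction is needed.

\begin{lemma}\label{lem:upper}
Suppose that all multiplicities are at most two. From a full $T$-graph $G$ one can construct in polynomial time an instance of $\CSP(\Gamma(H))$ with exactly $\cov(G,H)$ solutions. If $G$ has no semi-edges, the instance uses only $\Gamma_{\mathrm s}(H)$. The only exception is that $G$ may have a semi-edge of a type $c$ with $\Semi_c$ empty, and then $\cov(G,H)=0$.
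\end{lemma}

\begin{proof}
Call two distinct darts \emph{twins} if they have the same tail and the same type. Each dart has at most one twin. So the twin pairs arrange the edges of $G$ into open and closed trails, with semi-edges only at the ends of open trails. Orient each trail. This selects one dart from each edge, in such a way that every twin pair has the form $\{\bar d,d'\}$ with $d$ and $d'$ selected.

Use the vertices and the selected darts as variables. For each selected $d$, of type $c$, impose $\Tail_c(d,o(d))$ and $\Head_c(d,t(d))$. Impose $\Next_c(d,d')$ for each twin pair, written as above, and $\Semi_c(o(d))$ if $d$ is a semi-edge. A vertex of $H$ with a semi-edge of type $c$ has no loop of type $c$, since $m(c)\leq2$. So the constraints force semi-edges to be mapped to semi-edges. The solutions are therefore exactly the morphisms that separate twins, and these are the coverings.
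\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both problems belong to $\SP$, and (a) is part of Lemma~\ref{lem:kernel}. By Lemma~\ref{lem:kernel}(b), each of the two problems for the kernel reduces to the same problem for the original graph. Hence (b) follows from Lemmas~\ref{lem:rich} and~\ref{lem:parallel}.

In case (c), Lemmas~\ref{lem:kernel}(a) and~\ref{lem:upper} reduce $\Cov(H)$ to $\CSP(\Gamma(H))$, and $\SCov(H)$ to $\CSP(\Gamma_{\mathrm s}(H))$. If some multiplicity equals two, the reverse reductions follow from Lemmas~\ref{lem:lower} and~\ref{lem:kernel}(b). If all multiplicities equal one, then every relation in $\Gamma(H)$ is unary or is the graph of a bijection. One variable then determines its whole connected component, so both constraint problems are in $\FP$ and the reverse reductions are trivial. The last assertion of (c) is Theorem~\ref{thm:CSP}. Since the kernel and its relations are computable, the same theorem shows that the criterion is decidable.
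\end{proof}

\begin{thebibliography}{99}

\bibitem{AFS} J.~Abello, M.~R.~Fellows and J.~C.~Stillwell, \emph{On the complexity and combinatorics of covering finite complexes}, Australas. J. Combin. \textbf{4} (1991), 103--112.

\bibitem{Ang} D.~Angluin, \emph{Local and global properties in networks of processors}, Proc. 12th ACM Symposium on Theory of Computing (1980), 82--93.

\bibitem{BK} H.~Bass and R.~Kulkarni, \emph{Uniform tree lattices}, J. Amer. Math. Soc. \textbf{3} (1990), 843--902.

\bibitem{BFJKS} J.~Bok, J.~Fiala, N.~Jedli\v ckov\'a, J.~Kratochv\'il and M.~Seifrtov\'a, \emph{Computational complexity of covering colored mixed multigraphs with simple degree partitions}, arXiv:2502.20151.

\bibitem{Bul} A.~A.~Bulatov, \emph{The complexity of the counting constraint satisfaction problem}, J. ACM \textbf{60} (2013), Article 34.

\bibitem{BD} A.~A.~Bulatov and V.~Dalmau, \emph{Towards a dichotomy theorem for the counting constraint satisfaction problem}, Inform. and Comput. \textbf{205} (2007), 651--678.

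\bibitem{CG} J.-Y.~Cai and A.~Govorov, \emph{The complexity of counting edge colorings for simple graphs}, arXiv:2010.04910.

\bibitem{CGW} J.-Y.~Cai, H.~Guo and T.~Williams, \emph{The complexity of counting edge colorings and a dichotomy for some higher domain Holant problems}, Res. Math. Sci. \textbf{3} (2016), Article 18; arXiv:1404.4020.

\bibitem{Dich} \emph{Dichotomy for complexity of graph covering testing}, preprint, arXiv:2612.43083.

\bibitem{DG} M.~Dyer and C.~Greenhill, \emph{The complexity of counting graph homomorphisms}, Random Structures Algorithms \textbf{17} (2000), 260--289.

\bibitem{DR} M.~Dyer and D.~Richerby, \emph{An effective dichotomy for the counting constraint satisfaction problem}, SIAM J. Comput. \textbf{42} (2013), 1245--1274; arXiv:1003.3879.

\bibitem{FK} J.~Fiala and J.~Kratochv\'il, \emph{Locally constrained graph homomorphisms---structure, complexity, and applications}, Comput. Sci. Rev. \textbf{2} (2008), 97--111.

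\bibitem{FGZ} J.~Focke, L.~A.~Goldberg and S.~\v Zivn\'y, \emph{The complexity of counting surjective homomorphisms and compactions}, arXiv:1706.08786.

\bibitem{Hall} M.~Hall, Jr., \emph{Coset representations in free groups}, Trans. Amer. Math. Soc. \textbf{67} (1949), 421--432.

\bibitem{KPT} J.~Kratochv\'il, A.~Proskurowski and J.~A.~Telle, \emph{Covering regular graphs}, J. Combin. Theory Ser. B \textbf{71} (1997), 1--16.

\bibitem{KPTc} J.~Kratochv\'il, A.~Proskurowski and J.~A.~Telle, \emph{Complexity of colored graph covers I. Colored directed multigraphs}, Proc. WG 1997, Lecture Notes in Comput. Sci. \textbf{1335}, 242--257.

\bibitem{Lei} F.~T.~Leighton, \emph{Finite common coverings of graphs}, J. Combin. Theory Ser. B \textbf{33} (1982), 231--238.

\bibitem{Roth} M.~Roth, \emph{Counting restricted homomorphisms via M\"obius inversion over matroid lattices}, arXiv:1706.08414.

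\bibitem{Val} L.~G.~Valiant, \emph{The complexity of enumeration and reliability problems}, SIAM J. Comput. \textbf{8} (1979), 410--421.

\bibitem{Woo} D.~J.~Woodhouse, \emph{Revisiting Leighton's theorem with the Haar measure}, Math. Proc. Cambridge Philos. Soc. \textbf{170} (2021), 615--623.

\end{thebibliography}

\end{document}
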